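# Stable self-trapping of exciton-polariton condensates in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a planar polariton condensate under a Gaussian non-resonant pump has self-trapped states that are nonlinearly stable. The model is the Ginzburg–Landau equation with lattice heating, coupled to a dynamical reservoir. In earlier work its two-dimensional self-trapped states were computed without a stability test or, in the absence of heating, found to be unstable. The size of the stable state becomes independent of the pump width, so the ratio of pumped to emitting area can be arbitrarily large. We derive its profile, its radius and its uncertainty product, Δx Δk → 0.5615. The proof applies to strong saturation, weak polariton repulsion, a fast reservoir and a long polariton lifetime. In the long-lifetime limit we also show that heating is necessary.

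## Introduction

A self-trapped particle digs its own potential well, as an electron does when it forms a polaron. Exciton-polaritons show a collective version of this effect. Although they repel one another, they collapse after a resonant pulse [1]. Under continuous non-resonant pumping, Ballarini *et al.* observed a steady condensate about a hundred times smaller in area than the pump spot [2]. They attributed it to local heating of the lattice and reproduced it with a numerical stationary solution.

Whether such a state can be stable in two dimensions has remained open. Stable heat-assisted states were found numerically in one dimension, with an energy-relaxation term added [3]. Hole burning in the reservoir [4] offers a second trapping mechanism, which needs no heating. Kozhevin *et al.* [5] recently obtained such states, with converging currents and below the linear threshold. Their states can be stable within a Gaussian ansatz, but were always unstable in the full Bogoliubov analysis, and the condensate is eventually ejected from the spot. Utesov *et al.* [6] also found self-trapping to be transient. Rigorous work has treated the reservoir model on a circle [7] and the existence of weakly dissipative states in an external trap [8].

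Here we prove that the equations of Ref. [2] have self-trapped solutions that attract all nearby initial states, radially symmetric or not. No defect, external trap or relaxation term is used. To our knowledge, this is the first demonstration of stable self-trapping for these equations in the plane.

## Results

The model [2,9] is

$$i\hbar\partial_t\Psi=\Big[-\frac{\hbar^2\Delta}{2m}+g_c|\Psi|^2+g_Rn-\alpha|\Psi|^2n+\frac{i\hbar}{2}(Rn-\gamma_c)\Big]\Psi,$$

$$\partial_tn=P_0e^{-r^2/w^2}-(\gamma_R+R|\Psi|^2)n. \tag{1}$$

Take an energy unit $E$, the length unit $\ell=\hbar/\sqrt{2mE}$ and the time unit $\hbar/E$. With $\Psi=(\gamma_R/R)^{1/2}\psi$, $n=n_0\nu$ and $n_0=\gamma_c/R$,

$$i\partial_t\psi=\big[-\Delta+g|\psi|^2+(b-a|\psi|^2)\nu+i\varepsilon(\nu-1)\big]\psi,\qquad \tau\partial_t\nu=pf-(1+|\psi|^2)\nu. \tag{2}$$

Here $f=e^{-\delta^2r^2}$ and

$$\delta=\frac{\ell}{w},\quad g=\frac{g_c\gamma_R}{RE},\quad b=\frac{g_Rn_0}{E},\quad a=\frac{\alpha\gamma_Rn_0}{RE},\quad \varepsilon=\frac{\hbar\gamma_c}{2E},\quad \tau=\frac{E}{\hbar\gamma_R},\quad p=\frac{P_0}{\gamma_Rn_0}.$$

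For a stationary state $\psi=e^{-i\mu t}\Phi$, write $s=|\Phi|^2$ and $q=1/(1+s)$. The reservoir is then $\nu_s=pfq$, and

$$\big[-\Delta+gs+f(Bq-A)+i\varepsilon(pfq-1)\big]\Phi=\mu\Phi, \tag{3}$$

where $A=ap=\alpha P_0/(RE)$ and $B=(a+b)p$. Gain must balance loss:

$$\Gamma(\Phi):=\int(pfq-1)s=0.$$

For $\delta=g=\varepsilon=0$ we choose $E$ so that $\mu+A=1$. Equation (3) and the balance condition become

$$-\Delta\varphi+\frac{B\varphi}{1+\varphi^2}=\varphi,\qquad p=p(B):=\int\varphi^2\Big/\int\frac{\varphi^2}{1+\varphi^2}. \tag{4}$$

Let $\varphi$ be the ground state of this saturable equation (see Methods). We use $A,B,\delta,g,\varepsilon,\tau$ as parameters and set $p=p(B)$. Every choice with $B>A>0$ corresponds to physical constants with the signs used in Ref. [2]. Below, $j\approx2.405$ is the first zero of the Bessel function $J_0$.

**Theorem.** *Let $A>1$ and let $B$ be sufficiently large. There is $\delta_0>0$ such that, for all $0<\delta<\delta_0$ and $0\le g<\delta_0$, there are $K,\tau_0,c>0$ for which the following holds whenever $0<K\varepsilon\le\tau\le\tau_0$.*

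*(a) Equation (2) has a radial, exponentially localised stationary state $(\Phi,\nu_s)$ with $\mu<0$. Its current points inwards for $0<r\le3$.*

*(b) If the initial data lie at a sufficiently small distance $d$ from this state in $H^2(\mathbb R^2)\times H^2(\mathbb R^2)$, the solution is global. For some constant phase $\theta$ and a constant $C$ independent of the data,*

$$\|\psi-e^{-i(\mu t+\theta)}\Phi\|_{H^2}+\|\nu-\nu_s\|_{H^2}\le Cd\,e^{-c\varepsilon t}.$$

*(c) The empty cavity, $\psi=0$ and $\nu=pf$, is also exponentially stable.*

*(d) Let $\tau\to0$, then $\delta,g\to0$, then $B\to\infty$. Then $\mu\to1-A$, $p/(B\ln B)\to1$ and $\Phi/\Phi(0)\to J_0(r)\mathbf 1_{r<j}$. Moreover,*

$$\Delta x\,\Delta k_x\to\tfrac12\sqrt{(j^2-2)/3}\approx0.5615.$$

The stable state persists under small changes of all coefficients, weak smooth disorder and small deformations of the pump.

In physical units, part (d) gives the radius $r_*$, the energy shift $\Delta E$ and the polariton number $N_{\rm pol}$:

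$$E\simeq g_Rn_0\ln p,\qquad r_*\simeq\frac{j\hbar}{\sqrt{2mg_Rn_0\ln p}},\qquad \Delta E\simeq E-\frac{\alpha P_0}{R},\qquad N_{\rm pol}\simeq\frac{\pi r_*^2P_0}{\gamma_c}. \tag{5}$$

The radius does not contain $w$. The area ratio $w^2/r_*^2\simeq(j\delta)^{-2}$ is therefore unbounded at fixed $p$. By part (c), the pump alone sustains no mode, so the trap is made by the condensate itself.

The condition $A>1$ reads $\alpha P_0/R>E$. The next statement shows that heating cannot be omitted.

**Proposition.** *Fix $a,g\ge0$ and $b,p,\delta>0$. Consider stationary states in $H^2$ with $\varepsilon\to0$, bounded $\mu$, and $\int|\Phi|^2$ bounded away from zero. Then every limit point of $\mu$ is non-positive, and eventually $\alpha\max|\Psi|^2>g_R$. In particular, no such sequence exists for $\alpha=0$.*

Since the soliton (4) has $\mu=1-A$, the threshold $A=1$ is sharp for this family in the long-lifetime limit. The Proposition does not exclude the leaky, finite-lifetime states of Ref. [5].

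The Theorem is asymptotic. Its constants are not computed, and the allowed ranges of $\varepsilon$ and $\tau$ depend on the pump width. It does not cover the parameters fitted in Ref. [2], where the reservoir is slow, $g_c$ is appreciable and the emission is blue-shifted.

## Stabilisation mechanism

Three effects cooperate. First, hole burning confines the condensate. Wherever $s\gg1$ the reservoir is depleted, and the potential $Bq$ forms a steep circular wall.

Second, heating pins the hole. To leading order in $\delta$, moving the soliton to the point $X$ changes its energy by

$$(A-1)\,\delta^2|X|^2\int\varphi^2. \tag{6}$$

Without heating this is negative, which is consistent with the ejection seen in Ref. [5].

Third, the delayed response of the reservoir damps the internal modes, as carrier pulsations do for blue-detuned modes of a semiconductor laser [10]. This is essential, because excited modes reach the undepleted reservoir and can have net gain. For a density oscillation proportional to $\varphi u$, the damping is proportional to

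$$\int f\,(B-A-As)\,\frac{s\,u^2}{(1+s)^3}. \tag{7}$$

The difficulty is that the weight is negative in the core, where $\alpha|\Psi|^2>g_R$. The Proposition shows that such a core is unavoidable. Our main estimate, Lemma 3, shows that every mode moves the wall enough for the damping there to outweigh the amplification in the core.

In conclusion, hole burning and heating, previously proposed as alternative explanations, together produce a stable self-trapped condensate. It coexists with the empty cavity, and its uncertainty product approaches a value 12% above the Heisenberg limit. Stability with a slow reservoir remains open.

## Methods

Integrals are over the plane, $\|\cdot\|$ is the $L^2$ norm, and $\langle r\rangle=(1+r^2)^{1/2}$.

### Uniform pump

For $B>1$, minimise $\|\nabla u\|^2$ over nonzero $u\in H^1$ subject to $\int[u^2-B\ln(1+u^2)]=0$. By Ref. [11], there is a positive, radial, decreasing minimiser $\varphi$ which, after a dilation, solves Eq. (4). Saturable ground states are also studied in Ref. [12].

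In this subsection and the next, $s=\varphi^2$, $N=\int s$ and $G=\int sq$. The constraint gives $N=B\int\ln(1+s)$. Define

$$L_-=-\Delta+Bq-1,\qquad M=Bq(1-q),\qquad L_+=L_--2M.$$

Equation (4) implies

$$L_+\varphi=-2Bq(1-q)\varphi,\qquad L_+(r\varphi')=2(1-Bq)\varphi,\qquad L_+\nabla\varphi=0. \tag{8}$$

There is one constraint, so $L_+$ has at most one negative eigenvalue. By the first identity it has exactly one. Since $\varphi'<0$, the components of $\nabla\varphi$ are ground states in the angular harmonics $|l|=1$, and $L_+>0$ for $|l|\ge2$.

**Lemma 1.** *On radial functions, $L_+$ is invertible, and it is positive definite on $\varphi^\perp$. For the variation $z=L_+^{-1}\varphi$, one has $dN<0$ and $d\Gamma/dN<0$.*

*Proof.* We use sign changes in the manner of Kwong [13]. For radial $y$ let $m_i=\int y\varphi q^i$. Note that $q<1$ increases with $r$.

First let $y$ be the solution of $L_+y=0$ on $r>0$ that decays and is negative at infinity. As a distribution, $L_+y$ is a constant $k$ times the Dirac measure. By Eq. (8),

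$$2B(m_2-m_1)=k\varphi(0),\qquad m_0=Bm_1.$$

Sturm's theorem allows $y$ at most one zero. If $y<0$ everywhere, then $k\le0$ and $m_2>m_1$, a contradiction. Hence $k\ge0$, and $(q_0-q)y\ge0$ for some $q_0<1$.

Integrating this inequality against $\varphi q$ gives $q_0m_1>m_2\ge m_1$, so $m_1<0$ and $m_0<0$. Integrating it against $\varphi(1-q)$ gives $m_2-m_1>q_0(m_1-m_0)>0$, so $k>0$. Thus $y$ is singular at the origin, $L_+$ is invertible, and $z(0)=m_0/k<0$.

Now take $y=z$. Equation (8) gives

$$m_1-m_2=-\frac N{2B},\qquad m_0-Bm_1=-\frac N2. \tag{9}$$

Each component of $\{z<0\}$ supplies a negative direction of $L_+$, so this set is one disc or the whole plane. In the second case $m_0<0$. In the first, $(q-q_0)z\ge0$ for some $q_0<1$. Integration against $\varphi(1-q)$ gives $m_0-m_1<-N/(2B)$, and Eq. (9) then gives $(1-1/B)m_0<0$.

So $\langle\varphi,L_+^{-1}\varphi\rangle=m_0<0$. This is the Vakhitov–Kolokolov condition, which implies positivity on $\varphi^\perp$ [14].

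Finally, $dN=2m_0$, $dG=2m_2$ and $Bm_2=m_0+N$. Splitting a radial $h$ into a multiple of $z$ and a part orthogonal to $\varphi$ gives $\langle h,L_+h\rangle\ge\langle h,\varphi\rangle^2/m_0$. For $h=r\varphi'-\varphi$ we have $L_+h=2\varphi-2Bq^2\varphi$, and integration by parts yields

$$\langle h,\varphi\rangle=-2N,\qquad \langle h,L_+h\rangle=-4N+2B\Big(G+\int sq^2\Big).$$

Therefore

$$\frac{dG}{dN}=\frac{1+N/m_0}{B}\le\frac{G+\int sq^2}{2N}<\frac GN=\frac1p.$$

Since $\Gamma=pG-N$, the lemma follows. ∎

### Strong saturation

Let $S=\varphi(0)^2$, and let $r_1$ be the radius where $s=1$. The Bessel limit below is analogous to the self-induced fibre modes of Ref. [15].

**Lemma 2.** *As $B\to\infty$, with constants independent of $B$:*

1. *$\varphi/\sqrt S\to J_0\mathbf 1_{r<j}$ uniformly and in $H^1$. Also $r_1\to j$, $G\to\pi j^2$ and $SJ_1(j)^2\sim p\sim B\ln B$.*
2. *$|\varphi'|\le\sqrt S$ everywhere, and $\frac12\sqrt B\varphi\le|\varphi'|\le C\sqrt B\varphi$ for $r\ge r_1$. Hence $s\le e^{-\sqrt B(r-r_1)}$ there.*
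3. *$2\varphi+r|\varphi'|\ge c\sqrt S$ wherever $s\ge\sqrt B/4$.*
4. *$L_-\ge1$ on $\varphi^\perp$.*

*Proof.* The function $e=\varphi'^2+s-B\ln(1+s)$ satisfies $e'=-2\varphi'^2/r$ and $e(\infty)=0$. So $0<e\le e(0)$, which gives $S>B\ln(1+S)$ and $\varphi'^2\le S$. In particular $B/S\to0$.

For $r\ge1$ we have $e(r)\le2\varphi(r)\sup_{\rho\ge r}|\varphi'(\rho)|$. Solving the resulting quadratic inequality for the supremum gives the second bound in

$$\varphi'^2\ge B\ln(1+s)-s,\qquad |\varphi'|\le\sqrt{B\ln(1+s)}+2\varphi\quad(r\ge1). \tag{10}$$

While $\varphi/\sqrt S$ is bounded below, $Bq\to0$. Thus $\varphi/\sqrt S\to J_0$ in $C^1$ on compact subsets of $[0,j)$, and monotonicity gives uniform convergence on the plane. Evaluating Eq. (10) at fixed $r<j$ and then letting $r\to j$ gives $B\ln S/S\to J_1(j)^2$.

Since $s/\ln(1+s)$ increases, there is a fixed small $\vartheta_0$ such that

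$$\varphi'^2\ge\tfrac12B\ln(1+s)\quad\text{for } s\le\vartheta_0S.$$

This and Eq. (10) prove items 2 and 3. They also show that $s$ falls from $\vartheta S$ to $1$ within a distance $C\sqrt\vartheta$, for any fixed $\vartheta\le\vartheta_0$. Hence $r_1\to j$, $G\to\pi j^2$ and $N/S\to\pi j^2J_1(j)^2$. The bound $\|\nabla\varphi\|\le\|\varphi\|$ becomes an equality for the limit profile, which gives strong convergence in $H^1$.

For item 4, note that $Bq\ge B/2$ for $r\ge r_1$. Normalised functions orthogonal to $\varphi$ with bounded $L_-$ energy therefore subconverge in $L^2$ to Dirichlet functions on the disc $r<j$ that are orthogonal to $J_0$. The second Dirichlet eigenvalue of this disc is $(3.83\ldots/j)^2>2$. ∎

### Gaussian pump

Fix $\kappa>0$ with $4\kappa^2<A-1$. Let $X_\kappa$ be the space of radial functions with $e^{\kappa\langle r\rangle}u\in H^3$. As in Ref. [8], we let the gain balance select the state. Consider

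$$\Phi=\mathcal H^{-1}\big[(B+i\varepsilon p)f(1-q)\Phi-gs\Phi+i\beta\varphi\big],\qquad \operatorname{Im}\langle\varphi,\Phi\rangle=0,\qquad\Gamma(\Phi)=0,$$

where $\mathcal H=-\Delta+(B-A)f+i\varepsilon(pf-1)-\mu$. The unknowns are $\Phi$ and the real numbers $\mu,\beta$.

For $\mu$ near $1-A$, the inverse $\mathcal H^{-1}$ is uniformly bounded on $X_\kappa$ and $X_{2\kappa}$. The bracket maps $X_\kappa$ smoothly into $X_{2\kappa}$. Since $1-f\le\delta^2r^2$, the map and its derivative are continuous at $\delta=0$.

At $\delta=g=\varepsilon=0$, the linearisation about $(\varphi,1-A,0)$ is Fredholm of index zero. A null vector $(u+iy,\dot\mu,\dot\beta)$ satisfies

$$L_+u=\dot\mu\varphi,\qquad L_-y=\dot\beta\varphi,\qquad y\perp\varphi,\qquad d\Gamma(u)=0,$$

so it vanishes by Lemma 1. The implicit function theorem gives a solution continuous in $(\delta,g,\varepsilon)$. Pairing the equation with $\Phi$ gives $\beta\operatorname{Re}\langle\Phi,\varphi\rangle=\varepsilon\Gamma=0$. So $\beta=0$, and $\Phi$ solves Eq. (3).

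The outward flux through the circle of radius $r$ is $2\varepsilon\int_{|x|<r}(pfq-1)s$. For the uniform-pump soliton, the integrand changes sign once, from negative to positive, and has total integral zero. Continuity then proves part (a). Part (d) follows from Lemma 2, because the limit profile has mean $k^2$ equal to $1$ and mean $r^2$ equal to $(j^2-2)/3$.

At $\varepsilon=0$ the solution is real. We denote it by $(\varphi_\delta,\mu_\delta)$, suppressing $g$, and set

$$L_-^\delta=-\Delta+V_\delta,\qquad V_\delta=(B-A)f-\mu_\delta+gs_\delta-Bf(1-q_\delta),$$

$$M_\delta=Bfq_\delta(1-q_\delta)-gs_\delta,\qquad L_+^\delta=L_-^\delta-2M_\delta.$$

As $\delta,g\to0$, the last two terms of $V_\delta$, their gradient, and $M_\delta$ converge with errors $o(1)e^{-\kappa r}$. The associated Birman–Schwinger operators converge in norm. Hence the eigenvalues of $L_\pm^\delta$ below $A-1$ converge to those of $L_\pm$, together with their eigenfunctions. Lemma 1 therefore persists, as does positivity for $|l|\ge2$.

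It remains to find the sign of the small eigenvalue $\lambda$ of $L_+^\delta$ with $|l|=1$. Differentiating Eq. (3) gives

$$L_+^\delta\partial_1\varphi_\delta=2\delta^2x_1f(Bq_\delta-A)\varphi_\delta.$$

Pair this with the eigenfunction, which tends to $\partial_1\varphi$. Then

$$\frac{\lambda\|\partial_1\varphi\|^2}{\delta^2}\to\int x_1\partial_1\big[B\ln(1+s)-As\big]=(A-1)N>0.$$

This is the stiffness in Eq. (6). We conclude that, on $\varphi_\delta^\perp$,

$$L_-^\delta\ge\tfrac12\min(1,A-1),\qquad L_+^\delta\ge c_\delta>0. \tag{11}$$

### Reservoir damping

The undamped Bogoliubov equations are

$$(L_-^\delta-\omega)v_1=M_\delta u=(L_-^\delta+\omega)v_2,\qquad u=v_1+v_2. \tag{12}$$

Equivalently, $L_+^\delta u=\omega y$ and $L_-^\delta y=\omega u$, with $y=v_1-v_2$. For $\omega\ne0$ it follows that $u\perp\varphi_\delta$. A nonzero $H^2$ solution then obeys

$$\langle u,L_+^\delta u\rangle=\omega\langle u,y\rangle=\omega^2\langle u,(L_-^\delta)^{-1}u\rangle.$$

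By Eq. (11), $\omega$ is real and $|\omega|\ge\omega_0>0$. For $\omega>0$ this identity also gives $\|v_1\|>\|v_2\|$. We take $\omega_0\le|\mu_\delta|$.

Call a solution *admissible* if $v_2\in H^2$ and either $v_1\in H^2$, or

$$\omega=-\mu_\delta,\qquad v_1=\text{const}+O(r^{-1}),\qquad \nabla v_1=O(r^{-2}).$$

The second case allows for resonances at the edge of the continuum.

**Lemma 3.** *For $B$ large and then $\delta,g$ small, there is $c_1>0$ such that every admissible solution with $\omega>0$ satisfies*

$$\mathcal F(u):=\int f(B-A-As_\delta)s_\delta q_\delta^3|u|^2\ge c_1\int f\big(|v_1|^2+|v_2|^2\big).$$

*Proof.* We may take the solution real. Let $s,q$ refer to the uniform-pump soliton, and put

$$I_1=\int s^2q^3u^2,\quad I_2=\int sq^3u^2,\quad \Lambda^2=\|\nabla u\|^2+SI_1,\quad D=B\sqrt{I_2}+\eta\Lambda.$$

The number $\eta$ bounds the error coefficients below. It can be made arbitrarily small by taking first $B$ large and then $\delta,g$ small. Constants $C$ depend only on $A$. We show that $\Lambda\le CD$.

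*Source and second component.* On $r<1$ we have $s^2q^3\ge1/(8S)$. The weighted Poincaré inequality therefore gives $\|\langle r\rangle^{-2}u\|\le C\Lambda$.

Let $w_1,w_2,F$ be the projections of $v_1,v_2,M_\delta u$ orthogonal to $\varphi_\delta$. Then $u=w_1+w_2$ and

$$(L_-^\delta-\omega)w_1=F=(L_-^\delta+\omega)w_2.$$

We have $M^2=B^2s^2q^4$, and $\langle r\rangle^4sq\le C$ by Lemma 2. Hence $\|\langle r\rangle^2F\|\le CD$. Equation (11) and $V_\delta\ge-2$ then give

$$\|w_2\|_{H^1}\le CD,\qquad \|\nabla w_1\|+\|\langle r\rangle^{-2}w_1\|\le C(\Lambda+D). \tag{13}$$

*Virial identity.* If $(-\Delta+V_\delta\mp\omega)v=F$ and $X=\chi(r)x$, with $\chi$ a smooth cutoff, Rellich's identity reads

$$\int\Big[\chi|\nabla v|^2+r\chi'(\partial_rv)^2-\tfrac14v^2\Delta\operatorname{div}X-\tfrac12\chi rV_\delta'v^2\Big]=\int F\Big(X\cdot\nabla v+\tfrac12v\operatorname{div}X\Big). \tag{14}$$

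The frequency drops out. Let $W=Brq'=2Br\varphi|\varphi'|q^2\ge0$. Because $f$ decreases, $rV_\delta'\le W+\eta\langle r\rangle^{-4}$ everywhere. Also $|rV_\delta'-W|\le\eta$ for $r\le4$, and Lemma 2 gives $W\le\eta\langle r\rangle^{-4}$ for $r\ge3$.

Apply Eq. (14) to $w_2$, with $\chi\ge0$ equal to $1$ for $r\le3$ and to $0$ for $r\ge4$. By Eq. (13),

$$\int_{r<3}Ww_2^2\le CD^2.$$

Next apply it to $w_1$ with $\chi(r/\rho)$, and let $\rho\to\infty$. The cutoff terms vanish for admissible solutions; for the constant part of $w_1$, use $\int\Delta\operatorname{div}X=0$. Since $w_1=u-w_2$, we obtain

$$\|\nabla u\|^2\le C\int_{r<3}Wu^2+CD(\Lambda+D).$$

*Wall term.* Consider $r<3$. Where $s\le1$, Lemma 2 gives $W\le CB^{3/2}sq^3$. Where $s\ge1$, it gives $W\le CB\sqrt S\,s^{3/2}q^3$. By the Cauchy–Schwarz inequality,

$$\int_{r<3}Wu^2\le CB^{3/2}I_2+CB\sqrt{SI_1I_2}\le CD(\Lambda+D).$$

Thus $\|\nabla u\|^2\le CD(\Lambda+D)$.

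*Core term.* Let $v=\chi_1(s/\sqrt B)u$, where $\chi_1$ rises from $0$ at $1/4$ to $1$ at $1$. The support of $v$ lies in $r<3$. On it, item 3 of Lemma 2 gives

$$\operatorname{div}(x/\varphi)=\frac{2\varphi+r|\varphi'|}{s}\ge\frac{c\sqrt S}{s}.$$

Multiplying by $v^2$ and integrating by parts gives the Hardy inequality $S\int v^2/s\le C\|\nabla v\|^2$.

The cutoff has squared gradient at most $CS/\sqrt B$, and $\int u^2\le CBI_2$ over the region where it varies. Hence $\|\nabla v\|^2\le2\|\nabla u\|^2+CS\sqrt B\,I_2$. Since $I_1\le\sqrt B\,I_2+\int v^2/s$ and $S\sqrt B\ll B^2$,

$$SI_1\le C\|\nabla u\|^2+CD^2.$$

*Conclusion.* We have shown $\Lambda^2\le CD(\Lambda+D)$, so $\Lambda\le CD$. For small $\eta$ this gives $\Lambda^2\le CB^2I_2$. As $S\asymp B\ln B$,

$$I_1\le\frac{CB}{\ln B}\,I_2. \tag{15}$$

For large $B$ it follows that $(B-A)I_2-AI_1\ge BI_2/2$. At fixed $B$, the form $\mathcal F$ differs from $(B-A)I_2-AI_1$ by $o(1)\Lambda^2$ as $\delta,g\to0$. Hence $\mathcal F\ge BI_2/4\ge\Lambda^2/(CB)$.

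Finally, at fixed $B$ and $\delta$, both $\int fu^2$ and $\|v_2\|^2\le\|M_\delta u\|^2/\omega_0^2$ are bounded by multiples of $\Lambda^2$. ∎

### Excitation spectrum

Fix $A,B,\delta,g$ as above. From now on $s=|\Phi|^2$. Insert

$$\psi=e^{-i\mu t}\big(\Phi+v_1e^{-i\Omega t}+\bar v_2e^{i\bar\Omega t}\big),\qquad \nu=\nu_s+\big(\xi e^{-i\Omega t}+\text{c.c.}\big).$$

Define

$$\sigma=\bar\Phi v_1+\Phi v_2,\qquad H=-\Delta+gs+(b-as)\nu_s-\mu,\qquad U=(g-a\nu_s)\sigma+(b-as)\xi.$$

The linearised equations are

$$\begin{aligned}\Omega v_1&=[H+i\varepsilon(\nu_s-1)]v_1+\Phi(U+i\varepsilon\xi),\\ -\Omega v_2&=[H-i\varepsilon(\nu_s-1)]v_2+\bar\Phi(U-i\varepsilon\xi),\\ \xi&=-\nu_s\sigma/(1+s-i\tau\Omega).\end{aligned} \tag{16}$$

The growth rate is $\operatorname{Im}\Omega$, and the spectrum is symmetric under $\Omega\to-\bar\Omega$. Set

$$c_*=\min\big(\tfrac12,|d\Gamma/dN|\big),\qquad K=\frac{10p}{\omega_0c_1},$$

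with the derivative taken at $\varphi_\delta$.

**Lemma 4.** *For $K\varepsilon\le\tau\le\tau_0$ with $\tau_0$ small, the only spectral point in $\operatorname{Im}\Omega\ge-c_*\varepsilon$ is $\Omega=0$. It is algebraically simple, with the phase mode $\mathbf e=(\Phi,-\bar\Phi,0)$ as eigenvector. The resolvent is bounded at large $|\Omega|$ in this half-plane.*

*Proof.* In this half-plane $|1+s-i\tau\Omega|\ge(1+s)/2$. Eliminating $\xi$ gives

$$(-\Delta-\zeta)v_1=h_1,\qquad(-\Delta-\mu+\Omega+i\varepsilon)v_2=h_2,\qquad\zeta=\mu+\Omega+i\varepsilon. \tag{17}$$

The $h_i$ are linear in $v=(v_1,v_2)$, with coefficients that are uniformly $O(e^{-\kappa r})$. Since $\operatorname{Im}\zeta\ge\varepsilon/2$, both free operators are invertible.

We use Agmon's limiting absorption principle [16]. The operator $\langle r\rangle^{-1}(-\Delta-\zeta)^{-1}\langle r\rangle^{-1}$ extends norm-continuously to $\zeta>0$ from either side, and its norm is $O(|\zeta|^{-1/2})$ at large $|\zeta|$. A Neumann series then excludes eigenvalues, and bounds the resolvent, outside a disc independent of $\varepsilon$ and $\tau$. By analytic Fredholm theory, the remaining spectrum consists of isolated eigenvalues of finite multiplicity.

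Suppose the lemma fails along a sequence $\tau\to0$. We may assume $\operatorname{Re}\Omega\ge0$ and $\Omega\to\Omega_0$.

*Case $\Omega_0\ne0$.* Multiply the first two lines of Eq. (16) by $\bar v_1$ and $\bar v_2$, integrate, add, and take the imaginary part:

$$\begin{aligned}\operatorname{Im}\zeta\,\big(\|v_1\|^2-\|v_2\|^2\big)={}&\varepsilon\int\Big[\nu_s\big(|v_1|^2-|v_2|^2\big)+\operatorname{Re}\,\xi\big(\Phi\bar v_1-\bar\Phi\bar v_2\big)\Big]\\&-\tau\operatorname{Re}\Omega\int\frac{(b-as)\nu_s|\sigma|^2}{|1+s-i\tau\Omega|^2}.\end{aligned} \tag{18}$$

The first integral is at most $5p\int f|v|^2$ in modulus.

Normalise $\|\langle r\rangle^{-2}v\|=1$. By local elliptic regularity, along a subsequence $v$ converges locally and the $h_i$ converge in every polynomially weighted $L^2$ space. Since $\mu_\delta<0$, the component $v_2$ converges in $H^2$. For $v_1$ there are three possibilities, according to $\zeta_0=\mu_\delta+\Omega_0$.

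- If $\zeta_0\notin[0,\infty)$, then $v_1$ converges in $H^2$.
- If $\zeta_0>0$, then $v_1$ converges in the weighted norm, by limiting absorption. Equation (18) gives $\operatorname{Im}\langle h_1,(-\Delta-\zeta)^{-1}h_1\rangle=\operatorname{Im}\zeta\,\|v_1\|^2\to0$. So the Fourier transform of the limit of $h_1$ vanishes on the circle $|k|^2=\zeta_0$. The limit of $v_1$ is therefore in $H^2$.
- If $\zeta_0=0$, the free kernel equals $-(2\pi)^{-1}\big[\ln\sqrt{-\zeta}+\text{const}+\ln|x-x'|\big]$, up to $O(|\zeta|^{1/4}|x-x'|^{1/2})$. The normalisation forces $\ln\sqrt{-\zeta}\int h_1$ to stay bounded. Along a subsequence, $v_1$ thus converges in the weighted norm to a constant plus the logarithmic potential of an exponentially decaying source with zero integral.

In every case the limit is a nonzero admissible solution of Eq. (12). Hence $\Omega_0=\omega$ is real and $\omega\ge\omega_0$. The limit satisfies $\|v_1\|>\|v_2\|$, possibly with $\|v_1\|=\infty$. By Fatou's lemma, the left side of Eq. (18) is eventually positive.

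On the other hand, the upper limit of the right side divided by $\tau$ is at most

$$\frac{5p}{K}\int f|v|^2-\omega_0\mathcal F(u),$$

evaluated on the limit solution. This is negative by Lemma 3, a contradiction.

*Case $\Omega_0=0$.* Let $\mathcal B$ be the operator whose eigenvalue problem is Eq. (16). A further eigenvector, or a Jordan vector at zero, yields $Y=(v_1,v_2,\xi)$ with

$$(\mathcal B-\Omega)Y=k\,\mathbf e,\qquad Y\perp\mathbf e,\qquad\|v\|=1.$$

Pairing the first component with $\Phi$ shows that $k$ is bounded. Both operators in Eq. (17) now have uniformly bounded inverses, so $v$ subconverges strongly and $k\to k_0$. The limit satisfies

$$L_-^\delta(v_1-v_2)=0,\qquad v_1-v_2\perp\varphi_\delta,\qquad L_+^\delta u=2k_0\varphi_\delta.$$

Thus $v_1=v_2$, and $u$ is a nonzero multiple of $(L_+^\delta)^{-1}\varphi_\delta$.

Multiply the first two equations by $\bar\Phi$ and $\Phi$, integrate, subtract, and use Eq. (3). The terms containing $k$ cancel, leaving

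$$\Omega\int\sigma=2i\varepsilon\int\big[(\nu_s-1)\sigma+s\xi\big].$$

Consequently $\operatorname{Im}\Omega/\varepsilon\to2\,d\Gamma/dN\le-2c_*$. This contradicts $\operatorname{Im}\Omega\ge-c_*\varepsilon$. ∎

### Nonlinear stability

The linearised generator $\mathcal L$ on $H^2\times H^2$ is a bounded perturbation of $i\Delta\oplus0$. Its coefficients are smooth with bounded derivatives. Differentiating the resolvent equation twice therefore transfers the bound of Lemma 4 from $L^2$ to $H^2$.

The Gearhart–Prüss theorem [17] states that a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded in the right half-plane. Applied to $\mathcal L+c_*\varepsilon$, it gives $\|e^{t\mathcal L}\|\le Ce^{-c_*\varepsilon t}$ on the spectral complement of the phase mode.

Write $\psi=e^{-i(\mu t+\theta(t))}(\Phi+v)$, and choose $\theta(t)$ so that $Y=(v,\nu-\nu_s)$ lies in that complement. The nonlinearity is polynomial and $H^2(\mathbb R^2)$ is an algebra, so

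$$\dot\theta=O(\|Y\|^2),\qquad\dot Y=\mathcal LY+O(\|Y\|^2).$$

Duhamel's formula proves part (b) with $c=c_*/2$.

Because zero is a simple eigenvalue, the implicit function theorem continues the state under small gauge-invariant perturbations of the equations. The decay estimate survives small bounded perturbations of $\mathcal L$. This proves the persistence stated after the Theorem.

For part (c), the reservoir perturbation decays at the rate $1/\tau$. The condensate modes satisfy

$$\big[-\Delta+(B-A)f+i\varepsilon(pf-1)\big]v=\Omega v.$$

Suppose that normalised modes with $\operatorname{Im}\Omega\ge-\varepsilon/2$ exist along a sequence $\varepsilon\to0$. Agmon's bound keeps $\Omega$ bounded, and the imaginary part of the equation gives $p\int f|v|^2\ge1/2$. The modes therefore subconverge weakly to a nonzero eigenfunction of $-\Delta+(B-A)f$. The virial identity would give

$$2\|\nabla v\|^2=(B-A)\int rf'|v|^2<0,$$

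which is impossible. The semigroup argument above completes the proof of the Theorem. ∎

### Necessity of heating

The balance condition gives $\int s=p\int fsq\le p\int f$. Equation (3) gives $\|\nabla\Phi\|^2\le(\mu+A)\int s$. The sequence in the Proposition is thus bounded in $H^2$ and subconverges locally uniformly. Its limit is nonzero, since $\int fsq$ is bounded below and $f$ decays.

The limit is an $L^2$ eigenfunction of $-\Delta+V$, with

$$V=gs+pfq(b-as)\in L^{3/2}(\mathbb R^2).$$

Such operators have no positive eigenvalues [18], so the limiting $\mu$ is non-positive. Then $\|\nabla\Phi\|^2+\int Vs\le0$, which forces $as>b$ somewhere. In physical units this is $\alpha|\Psi|^2>g_R$. The argument applies to every subsequence, which proves the Proposition. ∎
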